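\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}

\title{Random Clifford+$T$ circuits are $T$-optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Brown--Susskind conjecture predicts that the complexity of a random quantum circuit grows linearly with its size. We determine the rate of growth when complexity is measured by the exact $T$-count. Consider an $n$-qubit circuit in which $k$ copies of the $T$ gate are separated by uniformly random Clifford operators. With probability at least
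\[
    1-\frac{2k}{2^n+1}\,,
\]
not a single $T$ gate can be saved, even with ancillas, catalysts and unbiased Pauli measurements. For every $k$, however large, the expected $T$-count is at least $(1-2^{1-n})k$.

The randomness is used only to ensure that each rotation axis is unlikely to lie in any given commuting set. As a result, we also obtain rates tending to one for brickwork circuits with a low density of $T$ gates and for the Toffoli count. If arbitrary measurements and post-selection are allowed, the bound on the $T$-count drops by a factor of at most three.
\end{abstract}

\maketitle

\section{Introduction}
A compiler for a fault-tolerant quantum computer tries to remove non-Clifford gates, since these are by far the most expensive. Models of chaotic quantum dynamics rest on the expectation that such efforts usually fail. Both subjects lead to the same question.
\begin{quote}
    \textit{By how much can a random quantum circuit be shortened?}
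\end{quote}
Brown and Susskind \cite{BS} conjectured that complexity grows linearly for an exponentially long time. This has been proved in several forms, with lower bounds that fall short of the size of the circuit by a factor depending on the number of qubits \cite{HFKEY,CHHLMT}. The precise relation between size and complexity, which is asked about in the introduction of \cite{CHHLMT}, is a finer problem. We settle it for the standard cost measure of exact fault-tolerant synthesis.

Let $\zeta=e^{i\pi/4}$ and $T=\operatorname{diag}(1,\zeta)$. Call a Pauli measurement \emph{fair} if, on the state to which it is applied, both outcomes have probability $1/2$.

\begin{definition}[$T$-count]\label{def:count}
Let $\psi$ be a pure state of $n$ qubits. A \emph{protocol} starts from $\ket{0^n}\otimes\ket{0^s}\otimes\eta$, where $s\ge0$ and the \emph{catalyst} $\eta$ is any pure state on any number of qubits. It applies Clifford gates, gates $T^{\pm1}$ and fair Pauli measurements, possibly adaptively. The \emph{$T$-count} $\tau(\psi)$ is the least number of gates $T^{\pm1}$ on a branch of a protocol that ends, up to a phase, in $\psi\otimes\ket{0^s}\otimes\eta$.
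\end{definition}

This is more permissive than the usual definition, so lower bounds on $\tau$ are stronger. Fair measurements include those used in gate teleportation and in the constructions of Jones \cite{Jones} and Gidney \cite{Gidney}. An implementation of a unitary $U$ prepares $U\ket{0^n}$, so all of our lower bounds hold for unitaries as well.

The standard random model is the \emph{doped Clifford circuit} \cite{HMHEGR,LOHEB}
\begin{equation}\label{eq:doped}
    U_k:=C_k\,T\,C_{k-1}\,T\cdots C_1\,T\,C_0\,.
\end{equation}
Here $T$ acts on the first qubit, and $C_0,\dots,C_k$ are independent uniform $n$-qubit Clifford operators. The circuit itself shows that $\tau(U_k\ket{0^n})\le k$. We prove that this trivial bound is typically an equality.

\subsection{Main Results}

\begin{theorem}[Main result: random circuits are $T$-optimal]\label{thm:main}
For all $n,k\ge1$, the state $\psi=U_k\ket{0^n}$ satisfies
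\[
    \PP\big(\tau(\psi)=k\big)\ge 1-\frac{2k}{2^n+1}
    \qquad\text{and}\qquad
    \EE\,\tau(\psi)\ge\frac{2^n-1}{2^n+1}\,k\,.
\]
\end{theorem}

Thus the circuit is optimal with high probability when $k=o(2^n)$. At all later times, only an exponentially small fraction of its $T$ gates can be removed on average.

Some exponential restriction on $k$ is needed for optimality. With probability $1/(4^n-1)$, the operator $C_j$ maps $Z_1$ to $\pm Z_1$ under conjugation, and then $TC_jT$ is Clifford. These events are independent, so the circuit can be shortened with high probability once $k\gg4^n$.

Global Clifford operators are much more than the proof requires. For a Pauli operator $P$, define the rotation with axis $P$ by
\[
    T_P:=\frac{I+P}{2}+\zeta\,\frac{I-P}{2}\,.
\]
It is a Clifford conjugate of $T$.

\begin{definition}
Let $\psi_0=\ket{0^n}$ and $\psi_j=V_jT_{P_j}\psi_{j-1}$ for $1\le j\le k$. Here the Pauli operators $P_j$ and Clifford operators $V_j$ are random and adapted to a filtration $(\cF_j)$. The circuit is \emph{$q$-spread} if, for every $j$ and every set $L$ of pairwise commuting Pauli operators,
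\[
    \PP(P_j\in L\mid\cF_{j-1})\le q\qquad\text{almost surely.}
\]
\end{definition}

\begin{theorem}[Spread axes suffice]\label{thm:spread}
The output $\psi=\psi_k$ of a $q$-spread circuit satisfies, for every $t\ge0$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
    \PP\big(\tau(\psi)=k\big)\ge1-2qk\,,\qquad
    \EE\,\tau(\psi)\ge(1-2q)k\,,\\
    \PP\big(\tau(\psi)<(1-2q)k-t\big)\le2e^{-t^2/(2k)}\,.
\end{gathered}
\end{equation}
\end{theorem}

\begin{remark}\label{rem:general}
The number of qubits does not appear in \eqref{eq:bounds}, and the operators $V_j$ may be chosen by an adversary who sees the past. The rate $1-2q$ is attained when $n=1$ and the axes are uniform, so that $q=1/3$. Indeed, after all Clifford gates are moved to the end, cancelling adjacent rotations about the same axis produces a simple random walk on the $3$-regular tree. This walk has speed $1/3$.
\end{remark}

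The proof follows a $2$-adic norm of the state, the one attached to the Barnes--Wall lattice. Clifford gates preserve this norm, and a $T$ gate multiplies it by at most $2^{1/4}$. The lattice and its Clifford invariance are taken from Nebe, Rains and Sloane \cite{NRS}. Its use as a measure of non-Clifford cost is due to Kliuchnikov and Sch\"onnenbeck \cite{KS} and to Kalra and Sinha \cite{KaS}.

The new ingredient is an uncertainty principle, Lemma~\ref{lem:uncertainty}. For \emph{every} state, the axes along which a rotation fails to gain the full factor $2^{1/4}$ commute with one another. A spread axis therefore gains the full factor with probability at least $1-q$, whatever happened earlier. This is a $2$-adic instance of the growth of random matrix products, in the spirit of Furstenberg \cite{Fur}, with an explicit rate that is almost the largest possible.

\subsection{Future Directions}
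Three questions remain.
\begin{itemize}
    \item[Q1.] The first possible saving in \eqref{eq:doped} typically occurs between times of order $2^n$ and $4^n$. Is it always a cancellation between two rotations with the same axis?
    \item[Q2.] All of our results concern exact synthesis. Does the rate one persist, for polynomially large $k$, when a small constant error is allowed?
    \item[Q3.] Can the factor three in Theorem~\ref{thm:post} be removed?
\end{itemize}

\subsection{Notation}
A \emph{Pauli operator} is $\pm$ a tensor product of the matrices $I,X,Y,Z$, other than $\pm I$. Up to sign, there are $4^b-1$ Pauli operators on $b$ qubits, and a commuting set contains at most $2^b-1$ of them. The Clifford group acts transitively on Pauli operators by conjugation. We always choose the phase of a Clifford operator so that it lies in the group generated by $H$, $S=T^2$ and $\mathrm{CZ}$. We write $\ket{+}=H\ket{0}$, and $\rho_J$ for the reduction of a density matrix $\rho$ to a set $J$ of qubits. The symbol $\|\cdot\|$ is reserved for the $2$-adic norm of Section~\ref{sec:prelim}.

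\section{Applications and Previous Works}

\subsection{Growth of Circuit Complexity}
Haferkamp, Faist, Kothakonda, Eisert and Yunger Halpern \cite{HFKEY} proved that the exact complexity of a circuit of Haar-random gates is at least proportional to its depth, up to exponential times. Their argument counts dimensions and needs a continuous gate set. Li \cite{Li} gave shorter proofs and also considered a discrete version. A second approach combines unitary designs with a count of short circuits \cite{BCHKP}. In this way Chen, Haah, Haferkamp, Liu, Metger and Tan \cite{CHHLMT} proved linear growth up to a factor polynomial in $n$. Unlike ours, their bound tolerates a constant error.

For the $T$-count, lower bounds usually come from magic monotones, such as the robustness of magic \cite{HC}, stabilizer nullity \cite{BCHK,JW} and stabilizer entropies. These can certify only $O(n)$ gates, and on doped Clifford circuits they saturate accordingly \cite{HAK}. Arithmetic lower bounds have no such ceiling. They include the denominator exponent of Gosset, Kliuchnikov, Mosca and Russo \cite{GKMR}, the dyadic monotone of Beverland, Campbell, Howard and Kliuchnikov \cite{BCHK}, and the Barnes--Wall quantities of \cite{KS,KaS}. The denominator exponent equals the $T$-count of a one-qubit unitary \cite{GKMR}. Theorem~\ref{thm:main} shows that a bound of this kind is also tight for almost all long circuits on many qubits. We know of no earlier proof that \eqref{eq:doped} is optimal, or optimal up to a factor $1+o(1)$, for $k$ growing faster than $n$.

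Exactness cannot be dropped over the whole range of Theorem~\ref{thm:main}. With ancillas, every $n$-qubit state can be approximated to constant error using $O(2^{n/2})$ $T$ gates \cite{GKW}.

\subsection{Local Circuits}
A little local randomness makes any circuit incompressible up to a constant factor. Say that a gate is \emph{$b$-twirled} if it is immediately preceded by a uniform Clifford operator on $b$ qubits that include its support, independent of all other gates.

\begin{theorem}[Arbitrary architectures]\label{thm:twirl}
Consider a circuit of Clifford gates and $k$ $T$ gates, with fixed gate locations, in which every $T$ gate is $b$-twirled. Its output on $\ket{0^n}$ satisfies \eqref{eq:bounds} with $q=1/(2^b+1)$.
\end{theorem}

\begin{proof}
Suppose $T$ acts on qubit $x$ and is preceded by the twirl $C$. Then $TC=CT_P$, where $P=C^\dagger Z_xC$ is a uniform Pauli operator on $b$ qubits, independent of the earlier gates. It lies in a given commuting set with probability at most $(2^b-1)/(4^b-1)=q$. Clifford gates before the first twirl can be moved past the first rotation, which conjugates its axis and preserves this bound. So the circuit is $q$-spread, and Theorem~\ref{thm:spread} applies.
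\end{proof}

The resulting rate is $1/3$ for one-qubit twirls and $3/5$ for two-qubit twirls, at every width and depth. In a brickwork circuit the rate tends to one as the $T$ gates become sparse.

Place an even number $n\ge\max(4,2D)$ of qubits on a cycle. A \emph{layer} applies independent uniform two-qubit Clifford gates to a perfect matching of the cycle, and consecutive layers alternate between the two matchings. A \emph{round} consists of $D$ layers, followed by $T$ gates on a prescribed nonempty set of qubits at pairwise distance greater than $2D$.

\begin{theorem}[Brickwork circuits]\label{thm:brick}
Consider any number of rounds, containing $k$ $T$ gates in total. The output on $\ket{0^n}$ satisfies \eqref{eq:bounds} with
\[
    q=\frac{4}{15}\Big(\frac45\Big)^{2D-2}.
\]
In particular, if $D\ge3\ln k$, the circuit is $T$-optimal with probability $1-O(k^{-1/3})$.
\end{theorem}

\begin{proof}
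Let $C$ be the product of the layers in a round, and let $x_1,\dots,x_m$ be the locations of its $T$ gates. The round equals $C\,T_{P_m}\cdots T_{P_1}$ with $P_i=C^\dagger Z_{x_i}C$. The axis $P_i$ depends only on gates within distance $D$ of $x_i$, so the axes are independent. Reveal them one at a time, and reveal $C$ together with the last one. By Theorem~\ref{thm:spread}, it suffices to show that $P=C^\dagger Z_xC$ lies in a given commuting set $L$ with probability at most $q$.

Let $\varphi$ be a common unit eigenvector of $L$. Let $\rho$ be the state obtained from $\varphi\varphi^\dagger$ by the first $D-1$ layers, and let $A$ be the pair in the last layer that contains $x$. Averaging over the gate on $A$ gives
\begin{equation}\label{eq:purity}
    \PP(P\in L)\le\EE\,(\varphi^\dagger P\varphi)^2=\frac{4\,\EE\tr\rho_A^2-1}{15}\,.
\end{equation}

We use the standard purity recursion \cite{NVH}, which holds here because the Clifford group is a unitary $2$-design \cite{DCEL}. If $\sigma'$ is obtained from $\sigma$ by a uniform Clifford gate on qubits $u\in J$ and $v\notin J$, then
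\[
    \EE\tr(\sigma'_J)^2=\tfrac25\big(\tr\sigma_{J\setminus\{u\}}^2+\tr\sigma_{J\cup\{v\}}^2\big).
\]
Let $J$ be an arc that is a union of pairs of one layer, with $2\le|J|\le n-2$. Exactly two gates of the preceding layer cross its boundary. Averaging over them replaces $J$ by four possibly empty arcs, each with weight $4/25$. These arcs are unions of pairs of that layer and have length at most $|J|+2$. The empty arc has purity one and is left unchanged. Since $n\ge2D$, we can apply this $D-1$ times starting from $A$, and obtain
\[
    \EE\tr\rho_A^2=w_\emptyset+\sum_{J\ne\emptyset}w_J\tr(\varphi\varphi^\dagger)_J^2\,,
    \qquad
    \sum_{J\ne\emptyset}w_J\le\Big(\frac{16}{25}\Big)^{D-1}.
\]
The weights are nonnegative, and the identity holds with the same weights for any input density matrix. The maximally mixed input shows that $w_\emptyset\le1/4$. Hence $\EE\tr\rho_A^2\le1/4+(16/25)^{D-1}$, and \eqref{eq:purity} finishes the proof.
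\end{proof}

\subsection{Toffoli and Other Phase Gates}
Let $\omega$ be a root of unity and $a\ge1$, and consider the $a$-qubit gate
\[
    G=I+(\omega-1)\ket{1^a}\bra{1^a}\,.
\]
This family contains the phase gates whose angle is a rational multiple of $\pi$, the controlled-$S$ gate, and $\mathrm{CCZ}$, which is Clifford equivalent to the Toffoli gate. Define $\tau_G$ by replacing $T$ with $G$ in Definition~\ref{def:count}.

\begin{theorem}[Controlled phase gates]\label{thm:phase}
Suppose that $G$ is not Clifford and $b\ge a$. Consider a circuit of Clifford gates and $k$ copies of $G$, with fixed gate locations, in which every copy of $G$ is $b$-twirled. Its output on $\ket{0^n}$ satisfies \eqref{eq:bounds} with $\tau_G$ in place of $\tau$ and $q=2^{a-b}$.
\end{theorem}

For example, a circuit of $o(2^n)$ Toffoli gates, each preceded by a uniform $n$-qubit Clifford operator, has optimal Toffoli count with high probability. This theorem and the remaining results of this section are proved in Section~\ref{sec:growth}.

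\subsection{Measurement and Post-selection}
The restriction to fair measurements also appears in \cite{BCHK}, where it is needed for the dyadic monotone. We can remove it at a constant cost.

Consider protocols without a catalyst that may use ancillas in the state $\ket{0}$, apply Clifford gates and $T^{\pm1}$, perform \emph{arbitrary} Pauli measurements, and discard qubits. Let $\tau^*(\psi)$ be the least number of gates $T^{\pm1}$ on a branch whose output is $\psi$. The branch may have any positive probability, however small.

\begin{theorem}[Post-selection saves at most a factor of three]\label{thm:post}
The output $\psi$ of a $q$-spread circuit with $k$ rotations satisfies
\[
    \PP\big(\tau^*(\psi)\ge k/3\big)\ge1-qk
    \qquad\text{and}\qquad
    \EE\,\tau^*(\psi)\ge\frac{(1-2q)k}{3}\,.
\]
\end{theorem}

\subsection{Computing the $T$-Count}
Given the matrix of a unitary, the algorithm of \cite{GKMR} finds its $T$-count in time exponential in the answer. Mosca and Mukhopadhyay \cite{MM} proposed a heuristic that is polynomial in $2^n$ and the $T$-count, conditional on conjectures. For typical inputs, the count can be computed unconditionally from a single column. Our algorithm does not produce a circuit.

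\begin{corollary}[The $T$-count is easy on average]\label{cor:algorithm}
There is a polynomial-time algorithm that takes the $2^n$ entries of a unit vector $\psi$ over $\ZZ[\zeta,1/2]$ and returns a lower bound on $\tau(\psi)$. For $\psi=U_k\ket{0^n}$, it returns $\tau(\psi)$ with probability at least $1-2k/(2^n+1)$.
\end{corollary}

The method also gives explicit optimal circuits of any length and width. The following extends the optimality of the one-qubit normal form of Matsumoto and Amano \cite{MA}.

\begin{proposition}[Alternating words are optimal]\label{prop:alternating}
Let $P_0=Z_1$, and let $P_1,\dots,P_k$ be Pauli operators such that $P_j$ anticommutes with $P_{j-1}$ for each $j\ge1$. Then $\tau(T_{P_k}\cdots T_{P_1}\ket{0^n})=k$.
\end{proposition}

\section{Preliminaries}\label{sec:prelim}
This section constructs the norm and shows that it bounds the $T$-count from below. The material is adapted from \cite{NRS,KS,KaS,BCHK}, and we include the short proofs.

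The $2$-adic absolute value on $\QQ$ extends to a non-archimedean absolute value on $\CC$; see \cite[Chapter XII]{Lang} for background. Fix one such extension $|\cdot|_2$. It is multiplicative, it satisfies $|2|_2=1/2$, and
\begin{equation}\label{eq:ultra}
    |x+y|_2\le\max(|x|_2,|y|_2)\,,\quad\text{with equality if }|x|_2\ne|y|_2\,.
\end{equation}
A root of unity $\omega$ has $|\omega|_2=1$. Moreover,
\begin{equation}\label{eq:roots}
    |\omega-1|_2=
    \begin{cases}
        2^{-2^{1-j}} & \text{if $\omega$ has order $2^j$ with $j\ge1$,}\\
        1 & \text{if the order of $\omega$ is not a power of two.}
    \end{cases}
\end{equation}
We work over all of $\CC$ only in order to accommodate arbitrary catalysts.

The vectors $\{\ket0,\ket+\}^{\otimes n}$ form a non-orthogonal basis of the $n$-qubit space, which spans a Barnes--Wall lattice \cite{NRS}. For a linear map $A$ from $n$ qubits to $n'$ qubits, let $\|A\|$ be the largest value of $|\cdot|_2$ among the entries of $A$ in these bases. The cases $n=0$ and $n'=0$ define the norms of column vectors and row vectors. This norm inherits \eqref{eq:ultra}, and it satisfies
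\begin{equation}\label{eq:mult}
    \|AB\|\le\|A\|\,\|B\|\,,\qquad
    \|A\otimes B\|=\|A\|\,\|B\|\,,\qquad
    \|\psi\psi^\dagger\|=\|\psi\|\,\|\psi^\dagger\|\,.
\end{equation}
Note that $\|\ket{0}\|=1$, whereas $\|\bra{0}\|=\sqrt2$ because $\langle0|+\rangle=1/\sqrt2$.

For a Pauli operator $P$, put
\[
    \gamma_P:=\frac{I-P}{\sqrt2}\,.
\]

\begin{lemma}[Clifford invariance]\label{lem:clifford}
Multiplication by a Clifford operator, on either side, preserves $\|\cdot\|$. Also, $\|\gamma_P\|=1$ for every Pauli operator $P$.
\end{lemma}

\begin{proof}
The vector $\ket1=\sqrt2\ket+-\ket0$ has norm one. The gate $H$ exchanges $\ket0$ and $\ket+$. The gates $S$ and $\mathrm{CZ}$ each fix all but one basis vector, and
\[
    S\ket+=\zeta^{-1}\ket0+i\ket+\,,\qquad
    \mathrm{CZ}\ket{{+}{+}}=\ket{{+}{+}}-\ket{11}\,.
\]
So the generators have norm at most one. By \eqref{eq:mult}, the same is true of every Clifford operator and its inverse, which proves the first claim.

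Next, $\gamma_Z\ket0=0$ and $\gamma_Z\ket+=\ket1$, so $\|\gamma_Z\|=1$. Every $\gamma_P$ is a Clifford conjugate of $\gamma_Z\otimes I$.
\end{proof}

We can write
\begin{equation}\label{eq:T}
    T_P^{\pm1}=I+\lambda_\pm\gamma_P\,,\qquad\lambda_\pm:=\frac{\zeta^{\pm1}-1}{\sqrt2}\,.
\end{equation}
By \eqref{eq:roots}, both coefficients have $|\lambda_\pm|_2=\kappa$, where $\kappa:=2^{1/4}$. In particular, $\|T_P^{\pm1}\|\le\kappa$. For an $n$-qubit unit vector $\psi$, define
\begin{equation}\label{eq:h}
    h(\psi):=\tfrac12\log_\kappa\big(2^{-n/2}\,\|\psi\psi^\dagger\|\big)\,.
\end{equation}
This does not depend on the phase of $\psi$, and $h(\ket{0^n})=0$.

\begin{proposition}[The norm bounds the $T$-count]\label{prop:lower}
Every unit vector $\psi$ satisfies $\tau(\psi)\ge h(\psi)$.
\end{proposition}

\begin{proof}
Follow the density matrix $\rho$ of the whole register along a branch that prepares $\psi$ with $r$ gates $T^{\pm1}$. A Clifford gate preserves $\|\rho\|$. A gate $T^{\pm1}$ multiplies it by at most $\kappa^2$. An outcome of a fair measurement is a projection $(I-P)/2$ followed by normalization, and it replaces $\rho$ by
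\[
    2\cdot\frac{I-P}{2}\,\rho\,\frac{I-P}{2}=\gamma_P\,\rho\,\gamma_P\,.
\]
This does not increase the norm. With $\sigma=\ket{0^s}\bra{0^s}\otimes\eta\eta^\dagger$, we conclude from \eqref{eq:mult} that
\[
    \|\psi\psi^\dagger\|\,\|\sigma\|\le\kappa^{2r}\,2^{n/2}\,\|\sigma\|\,.
\]
Dividing by $\|\sigma\|>0$ gives $r\ge h(\psi)$.
\end{proof}

For post-selection we need one more tool, the normal form for bipartite stabilizer states.

\begin{lemma}[Fattal, Cubitt, Yamamoto, Bravyi and Chuang \cite{FCYBC}]\label{lem:normal}
Split the qubits of a pure stabilizer state into two parts. By applying a Clifford operator to each part, the state can be transformed into a tensor product of Bell pairs shared by the parts and qubits in the state $\ket0$.
\end{lemma}

\section{Growth of the norm}\label{sec:growth}
Say that a Pauli operator $P$ is \emph{blocked} at a nonzero column vector $v$ if $\|\gamma_Pv\|<\|v\|$. Likewise, $P$ is blocked at a nonzero row vector $w$ if $\|w\gamma_P\|<\|w\|$. If $P$ is not blocked, then the two norms are equal by Lemma~\ref{lem:clifford}.

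\begin{lemma}[Uncertainty principle]\label{lem:uncertainty}
The Pauli operators blocked at a given nonzero column vector commute pairwise. The same holds for a nonzero row vector.
\end{lemma}

\begin{proof}
If $P$ and $Q$ anticommute, then
\[
    \gamma_P\gamma_Q-\gamma_Q\gamma_P=\frac{PQ-QP}{2}=PQ\,.
\]
The right-hand side is a Clifford operator. By Lemma~\ref{lem:clifford} and \eqref{eq:ultra},
\[
    \|v\|=\|PQv\|\le\max\big(\|\gamma_P\gamma_Qv\|,\|\gamma_Q\gamma_Pv\|\big)\le\max\big(\|\gamma_Qv\|,\|\gamma_Pv\|\big)\,.
\]
So $P$ and $Q$ are not both blocked at $v$. For a row vector $w$, apply the same estimate to $wPQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spread}]
Suppose that $P$ is not blocked at $v$. The two terms of $T_Pv=v+\lambda_+\gamma_Pv$ have norms $\|v\|$ and $\kappa\|v\|$. These differ, so the equality case of \eqref{eq:ultra} gives
\begin{equation}\label{eq:up}
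    \|T_Pv\|=\kappa\|v\|\,.
\end{equation}
For an arbitrary $P$, the bound $\|T_P^{-1}\|\le\kappa$ gives
\begin{equation}\label{eq:down}
    \|T_Pv\|\ge\kappa^{-1}\|v\|\,.
\end{equation}
The same two statements hold for the map $w\mapsto wT_P^{-1}$ on row vectors.

Let $B$ be the number of indices $j\le k$ such that $P_j$ is blocked at $\psi_{j-1}$. Let $B'$ be the number such that $P_j$ is blocked at $\psi_{j-1}^\dagger$. The operators $V_j$ preserve the norm, so \eqref{eq:up} and \eqref{eq:down} yield
\begin{equation}\label{eq:ket}
    \|\psi_k\|\ge\kappa^{k-2B}\,,\qquad
    \|\psi_k^\dagger\|\ge2^{n/2}\kappa^{k-2B'}\,.
\end{equation}
By \eqref{eq:mult} and Proposition~\ref{prop:lower},
\begin{equation}\label{eq:sandwich}
    k\ge\tau(\psi_k)\ge h(\psi_k)\ge k-B-B'\,.
\end{equation}

The set of operators blocked at $\psi_{j-1}$ is $\cF_{j-1}$-measurable, and it is a commuting set by Lemma~\ref{lem:uncertainty}. Hence $P_j$ belongs to it with conditional probability at most $q$. This gives $\EE B\le qk$ and, by the Azuma--Hoeffding inequality,
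\[
    \PP(B>qk+t/2)\le e^{-t^2/(2k)}\,.
\]
The same estimates hold for $B'$. Finally, $\PP(B+B'>0)\le\EE(B+B')\le2qk$. The three bounds in \eqref{eq:bounds} now follow from \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
This is Theorem~\ref{thm:twirl} with $b=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Since $\ket1\bra1=\gamma_Z/\sqrt2$, we have
\[
    G^{\pm1}=I+2^{-a/2}(\omega^{\pm1}-1)\,\gamma_{Z_1}\cdots\gamma_{Z_a}\,.
\]
Both coefficients have $2$-adic absolute value $\kappa_G:=2^{a/2}|\omega-1|_2$. As $G$ is not Clifford, $\omega\ne1$. Furthermore, the order of $\omega$ is not $2$ or $4$ if $a=1$, and it is not $2$ if $a=2$. In all cases \eqref{eq:roots} gives $\kappa_G>1$. The proof of Proposition~\ref{prop:lower} therefore applies to $\tau_G$, with $\kappa_G$ in place of $\kappa$ in \eqref{eq:h}.

If $C$ is the twirl preceding a copy of $G$, then
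\[
    GC=C\big(I+2^{-a/2}(\omega-1)\,\gamma_{Q_a}\cdots\gamma_{Q_1}\big)\,,\qquad Q_i=C^\dagger Z_iC\,.
\]
Here $(Q_1,\dots,Q_a)$ is uniform among tuples of independent commuting Pauli operators on $b$ qubits. Fix $v\ne0$, and put $v_0=v$ and $v_i=\gamma_{Q_i}v_{i-1}$. If $\|v_a\|=\|v\|$, then $\|GCv\|=\kappa_G\|v\|$, as in \eqref{eq:up}. In any case, $\|GCv\|\ge\kappa_G^{-1}\|v\|$.

Condition on $Q_1,\dots,Q_i$, and suppose that $\|v_i\|=\|v\|$. Up to sign, $Q_{i+1}$ is uniform among the $2^{2b-i}-2^i$ operators that commute with $Q_1,\dots,Q_i$ and are not generated by them. By Lemma~\ref{lem:uncertainty}, the choices blocked at $v_i$ commute pairwise. Together with $Q_1,\dots,Q_i$, they generate an abelian group, which has at most $2^b$ elements up to sign. So $Q_{i+1}$ is blocked with conditional probability at most
\[
    \frac{2^b-2^i}{2^{2b-i}-2^i}=\frac{1}{2^{b-i}+1}\,.
\]
Summing over $0\le i<a$ gives $\PP(\|v_a\|<\|v\|)\le2^{a-b}$. The argument for row vectors is identical. The proof of Theorem~\ref{thm:spread} now applies from \eqref{eq:ket} onward, with $B$ and $B'$ counting these failures.
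\end{proof}

In the next two proofs, $R=\ZZ[\zeta,1/2]$ and $N$ denotes the field norm from $\QQ(\zeta)$ to $\QQ$. There is only one prime of $\QQ(\zeta)$ above $2$, so
\begin{equation}\label{eq:fieldnorm}
    |x|_2^4=|N(x)|_2\qquad\text{for }x\in\QQ(\zeta)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:post}]
The state $\psi$ is a unit vector with entries in $R$. We claim that any such vector satisfies
\begin{equation}\label{eq:post}
    \|\psi\|\le\kappa^{3\tau^*(\psi)}\,.
\end{equation}
By \eqref{eq:ket}, this gives $\tau^*(\psi)\ge(k-2B)/3$, and the theorem follows from $\EE B\le qk$.

Consider a branch that outputs $\psi$ using $r$ gates $T^{\pm1}$. We first put it in a canonical form, as in \cite{BCHK}. We have $T^{-1}=S^{-1}T$, and $T$ is proportional to $(I\otimes\bra0)\,\mathrm{CNOT}\,(I\otimes T\ket+)$. Postpone the discarding of qubits to the end. The output is pure, so the discarded qubits are not entangled with it, and they can be post-selected on a computational basis state of nonzero amplitude.

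Thus $\psi$ is proportional to a nonzero vector $\varphi=K(T\ket+)^{\otimes r}$, where $K$ is composed of Clifford gates, Pauli projections and the maps $\ket0$ and $\bra0$. Applying $K$ to one half of $r$ Bell pairs gives a multiple of a stabilizer state. By Lemma~\ref{lem:normal}, we may rescale $K$ so that
\[
    K=2^{m/2}\,C'\big(I^{\otimes(r-m)}\otimes\ket{0^{n-r+m}}\bra{0^m}\big)C
\]
for some $0\le m\le r$ and Clifford operators $C,C'$. Since $\|\sqrt2\bra0\|=1$, we have $\|K\|=1$, and hence $\|\varphi\|\le\kappa^r$.

Write $\varphi=\alpha\psi$. Then $\alpha=\psi^\dagger\varphi$ is a nonzero element of $R$. Each of the four automorphisms $g$ of $\QQ(\zeta)$ commutes with complex conjugation, so it preserves unit vectors and unitary matrices. Therefore $g(\psi)$ has Euclidean length one, and $g(\varphi)$ has Euclidean length at most $2^{m/2}$. It follows that $|g(\alpha)|\le2^{m/2}$ for each $g$, and so $|N(\alpha)|\le2^{2r}$.

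Every nonzero $y\in\ZZ[1/2]$ satisfies $|y|\,|y|_2\ge1$. Taking $y=N(\alpha)$ and using \eqref{eq:fieldnorm}, we get $|\alpha|_2\ge2^{-r/2}=\kappa^{-2r}$. Hence $\|\psi\|=\|\varphi\|/|\alpha|_2\le\kappa^{3r}$, which proves \eqref{eq:post}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algorithm}]
The algorithm returns $h(\psi)$. To compute it, write $\psi\psi^\dagger$ in the basis $\{\ket0,\ket+\}^{\otimes n}$ and apply \eqref{eq:fieldnorm} to each entry. The result is a lower bound by Proposition~\ref{prop:lower}. By \eqref{eq:sandwich}, it equals $\tau(\psi)$ when $B=B'=0$. For the circuit \eqref{eq:doped}, this has probability at least $1-2k/(2^n+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alternating}]
Let $\psi_j=T_{P_j}\cdots T_{P_1}\ket{0^n}$. We show by induction that $P_j$ is blocked at $\psi_j$. For $j=0$ this holds because $\gamma_{Z_1}\ket{0^n}=0$.

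If $P_{j-1}$ is blocked at $\psi_{j-1}$, then $P_j$ is not, by Lemma~\ref{lem:uncertainty}. So $\|\psi_j\|=\kappa\|\psi_{j-1}\|$ by \eqref{eq:up}. On the other hand, $\gamma_{P_j}\psi_j=\zeta\gamma_{P_j}\psi_{j-1}$ has norm $\|\psi_{j-1}\|$. Hence $P_j$ is blocked at $\psi_j$, completing the induction. Along the way we have shown that $B=0$. The same argument for row vectors gives $B'=0$, and \eqref{eq:sandwich} concludes the proof.
\end{proof}

\end{document}
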